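\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\EE{{\cal E}}
\def\HH{{\cal H}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Boundary Trace of Reflecting Brownian Motion in Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the Hausdorff dimensions of the boundary occupation time $S$ and the boundary trace $R$ of reflecting Brownian motion through capacities, in every bounded domain $D\subset\RR^n$, $n\ge2$. We prove that always
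$1\le\dim R\le2\dim S\le2+\dim\partial D-n$,
and that there is no other constraint on these three dimensions. We also find the optimal uniform dimensional result in terms of the Sobolev embedding exponent of $D$. Dimension doubling holds in all John domains and all planar H\"older domains, while in a general domain a time set of dimension one can have an image of dimension zero.
\end{abstract}

\section{Introduction}

Let $D$ be a bounded domain in $\RR^n$, $n\ge2$, and let $X$ be normally reflecting Brownian motion (RBM) in $D$. The theory of Dirichlet forms provides such a process, with continuous paths in $\overline D$, however irregular $\partial D$ may be. Its contact with the boundary is recorded by the occupation time and the trace,
$$S=\{t\ge0: X_t\in\partial D\},\qquad R=X[0,\infty)\cap\partial D .$$

Write $\dim$ for Hausdorff dimension. Benjamini, Chen and Rohde \cite{BCR} carried Kaufman's doubling theorem \cite{Ka} over to RBM. For $W^{1,2}$-extension domains satisfying some mild further conditions, they proved that almost surely
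\begin{equation}\label{e:double}
\dim X(E)=2\dim E\quad\hbox{for all Borel sets }E\subset\RR_+,
\end{equation}
and
\begin{equation}\label{e:trace}
\dim R=2\dim S=2+\dim\partial D-n .
\end{equation}
They also gave a domain in which (\ref{e:trace}) fails because a large part of the boundary is never reached. Later work treats wide classes of Markov processes: see Sun, Xiao, Xu and Zhai \cite{SXXZ} for uniform dimensional results, and Shiozawa and Wang \cite{SW} for inverse images. Those results assume both upper and lower bounds on transition probabilities, which are not available in a general domain.

Here we ask what becomes of (\ref{e:double}) and (\ref{e:trace}) when nothing is assumed about $D$. One parameter of the domain will play a role.

\begin{defn}\label{D:nu}
The Sobolev dimension of $D$ is
$$\nu(D)=\inf\{\nu>n:\ W^{1,2}(D)\subset L^{2\nu/(\nu-2)}(D)\}\in[n,\infty],$$
where $\inf\emptyset=\infty$.
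\end{defn}

Extension domains, John domains and planar H\"older domains all have $\nu(D)=n$ (Remark \ref{R:classes}). For $0<\gamma\le1$ and $n\le\nu<\infty$ put
\begin{equation}\label{e:Phi}
\Phi_\nu(\gamma)=2\gamma\,\frac{n-2+2\gamma}{\nu-2+2\gamma},
\end{equation}
and let $\Phi_\nu(0)=0$ and $\Phi_\infty\equiv0$. Theorem \ref{T:uniform} below states that in every bounded domain, almost surely,
\begin{equation}\label{e:unif}
\Phi_{\nu(D)}(\dim E)\le\dim X(E)\le2\dim E\quad\hbox{for all }E\subset\RR_+ .
\end{equation}
When $\nu(D)=n$ this is (\ref{e:double}). The lower bound is best possible for every value of $\nu(D)$ and every value of $\dim E$ in $(0,1)$. In particular, (\ref{e:double}) is false in general. There is even a domain in which almost surely some $E$ has $\dim E=1$ and $\dim X(E)=0$.

We then turn to the boundary. Theorem \ref{T:formula} gives exact formulas for $\dim S$ and $\dim R$ in every bounded domain, as the critical exponents of two Hausdorff contents weighted by capacity. Theorem \ref{T:trace} shows that in every bounded domain, almost surely,
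\begin{equation}\label{e:chain}
1\le\dim R\le2\dim S\le2+\dim\partial D-n,
\end{equation}
and that (\ref{e:trace}) holds whenever $\nu(D)=n$. Conversely, by Theorem \ref{T:sharp}, every triple $(\dim R,\dim S,\dim\partial D)$ that satisfies (\ref{e:chain}) and $\dim\partial D\le n$ occurs. Neither (\ref{e:double}) nor (\ref{e:trace}) survives if the hypothesis $\nu(D)=n$ is weakened to $\nu(D)\le n+\eps$. We do not, however, characterize the individual domains in which (\ref{e:double}) holds.

The most delicate part of (\ref{e:chain}) is $\dim R\ge1$. For simply connected planar domains it recalls Makarov's theorem on harmonic measure \cite{Mak}. Our proof is related in spirit to the work on visible boundaries of Koskela, Nandi and Nicolussi \cite{KNN}, Azzam \cite{Az}, and Eriksson-Bique, Gibara, Korte and Shanmugalingam \cite{EGKS}. There the boundary is approached along John curves, under a uniform thickness assumption on the complement or the boundary. Without such an assumption the part of the boundary accessible in this way can be countable. We use instead chains of cubes that may contain obstacles, but which most axis-parallel lines cross freely.

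Section 2 collects the facts about RBM that we need. The uniform result is proved in Section 3, the capacity formulas in Section 4, and (\ref{e:chain}) in Section 5. Section 6 contains the examples showing sharpness.

\section{Capacity and RBM}

Throughout, $D\subset\RR^n$ is a bounded domain and $n\ge2$. We write $|A|$ for Lebesgue measure, $u_A$ for the mean of $u$ over $A$, and $\HH^s_\infty$ for Hausdorff content. We set $\dim\emptyset=0$. If $Q$ is a cube, $aQ$ is the concentric cube with $a$ times its side. Constants $C,c$ may depend on $D$ and on fixed parameters.

Let $P_t$ be the semigroup of the Dirichlet form $\frac12\int_D|\nabla u|^2$ with domain $W^{1,2}(D)$. The form is regular on a compactification of $D$, and the projection to $\overline D$ of the associated conservative diffusion is the RBM $X$; see \cite{F}, \cite{C} and \cite[Section 1]{BC}. We work under the stationary law $\P$. Thus $X$ is continuous, each $X_t$ is uniformly distributed on $D$, and $X$ has the simple Markov property with semigroup $P_t$. As $D$ is connected, $P_tu\to u_D$ in $L^2$ when $t\to\infty$. Hence the time shift by one is ergodic.

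For $\lambda\ge1$, $u\in W^{1,2}(D)$, a Borel set $U\subset D$ and $f\in L^2(D)$, let
$$\EE_\lambda(u)=\int_D(|\nabla u|^2+\lambda u^2),\qquad
\Capa_\lambda(U)=\inf\{\EE_\lambda(u): u\ge1\hbox{ a.e. on }U\},$$
$$I_\lambda(f)=\sup\Big\{\Big(\int_Dfu\Big)^2:\ \EE_\lambda(u)\le1\Big\}.$$
Say that $X$ {\it visits} $U$ during an interval $J$ if $\{t\in J:X_t\in U\}$ has positive Lebesgue measure.

\begin{lemma}\label{L:basic}
Almost surely, $X$ is locally H\"older continuous of every order less than $1/2$. If $J\subset\RR_+$ is an interval of length $1/\lambda\le1$ and $f\ge0$, then
\begin{align}
\P(X\hbox{ visits }U\hbox{ during }J)&\le C\lambda^{-1}\Capa_\lambda(U),\label{e:hit}\\
\E\Big(\int_Jf(X_t)\,dt\Big)^2&\le C\lambda^{-1}I_\lambda(f).\label{e:second}
\end{align}
\end{lemma}

\pf We use the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT}. For $u\in W^{1,2}(D)$ the process $u(X_t)$ has a continuous modification. On a bounded interval its increments are half the sum of those of a forward and a backward continuous martingale, each with quadratic variation $\int|\nabla u|^2(X_s)\,ds$. For the coordinate functions these martingales are Brownian motions, which gives H\"older continuity, as in \cite{BCR}. In general, Doob's inequality bounds the second moment of the supremum over $J$ of the modification by $C\lambda^{-1}\EE_\lambda(u)$. This gives (\ref{e:hit}). The left side of (\ref{e:second}) is at most $C\lambda^{-1}\int_0^{1/\lambda}(f,P_tf)\,dt$, and $\int_0^\infty e^{-\lambda t/2}(f,P_tf)\,dt=2I_\lambda(f)$. \qed

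\begin{remark}\label{R:start}{\rm
Our dimension statements also hold under $\P^x$ whenever the law of $X_t$ under $\P^x$ is absolutely continuous for all $t>0$. Indeed, one applies them to the path after time $1/k$ and uses the countable stability of dimension. This covers every $x\in D$ by \cite{F}, and every $x\in\overline D$ for the domains of \cite[Theorem 3.1]{BCR}.}
\end{remark}

\begin{remark}\label{R:classes}{\rm
We have $\nu(D)=n$ in each of the following cases.

(a) $D$ is a $W^{1,2}$-extension domain. This follows from the Sobolev inequality in $\RR^n$, and covers all domains in \cite[Theorems 3.1 and 5.1]{BCR}.

(b) $D$ is a John domain: each $x\in D$ can be joined to a fixed point by a curve in $D$ whose length from $x$ to any of its points $z$ is at most $C\dist(z,\partial D)$. Then $W^{1,p}(D)\subset L^{np/(n-p)}(D)$ for $1\le p<n$, by \cite{Bo}.

(c) $D\subset\RR^2$ is a H\"older domain: for some $b\in(0,1]$, the quasihyperbolic distance from a fixed point to $x$ is at most $b^{-1}\log(1/\dist(x,\partial D))+C$. For simply connected $D$ this means that the Riemann map onto $D$ is H\"older continuous. By \cite{KOT}, $W^{1,p}(D)\subset L^q(D)$ when $p<2$ is close to $2$ and $q<2bp/(2-p)$. Hence $W^{1,2}(D)\subset L^q(D)$ for all $q<\infty$.}
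\end{remark}

\section{Uniform Dimensional Results for RBM}

\begin{thm}\label{T:uniform}
In every bounded domain, almost surely,
$$\Phi_{\nu(D)}(\dim E)\le\dim X(E)\le2\dim E\quad\hbox{for all }E\subset\RR_+ .$$
In particular, (\ref{e:double}) holds if $\nu(D)=n$.
\end{thm}

The upper bound follows from H\"older continuity and was noted for all domains in \cite{BCR}. For the lower bound we follow Kaufman in covering the inverse images of all small cubes at once. Two different time scales are used in the cover.

\begin{lemma}\label{L:cover}
Let $\nu(D)<\nu<\infty$ and $\gamma,\eta\in(0,1)$. Almost surely, every dyadic cube $Q$ of sufficiently small side $r$ satisfies
$$\HH^\gamma_\infty\{t\in[0,1]:X_t\in Q\}\le2r^{\Phi_\nu(\gamma)-(n+1)\eta}.$$
\end{lemma}

\pf The embedding in Definition \ref{D:nu} is bounded, by the closed graph theorem. So Varopoulos' theorem \cite[Theorem 2.4.2]{D} gives
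\begin{equation}\label{e:ultra}
\|P_tf\|_\infty\le Ct^{-\nu/2}\|f\|_1,\qquad0<t\le2 .
\end{equation}
Define $T$ by $T^\gamma=r^{\Phi_\nu(\gamma)}$. Then $r^2\le T\le1$ and $T^{\nu/2-1+\gamma}=r^{n-2+2\gamma}$. Let $B$ be the ball of radius $r^{1-\eta}$ concentric with $Q$. For integers $0\le i\le1/T$ put
$$Z_i=\#\{j\in\ZZ: iT\le jr^2<(i+1)T,\ X_{jr^2}\in B\},\qquad
\xi_i=\min\{1,\,Z_ir^{2\gamma}T^{-\gamma}\}.$$
Let ${\cal G}_i$ be generated by the path up to time $(i+1)T$, so that $\xi_i$ is ${\cal G}_i$-measurable. Each $Z_l$ is a sum of at most $2T/r^2$ indicators. For $l\ge i+2$, (\ref{e:ultra}) therefore yields
$$\E[\xi_l\mid{\cal G}_i]\le C\,\frac{T}{r^2}\,\frac{r^{2\gamma}}{T^\gamma}\,|B|\,\big((l-i-1)T\big)^{-\nu/2}
\le Cr^{-n\eta}(l-i-1)^{-\nu/2}.$$
Since $\nu>2$ and $\xi_l\le1$, we get $\E[\sum_{l\ge i}\xi_l\mid{\cal G}_i]\le Cr^{-n\eta}$ for all $i$. Successive conditioning, as in Khas'minskii's lemma, gives
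$$\E\Big(\sum_i\xi_i\Big)^p\le p!\sum_{i_1\le\dots\le i_p}\E[\xi_{i_1}\cdots\xi_{i_p}]\le p!\,(Cr^{-n\eta})^p .$$
Only $O(r^{-n})$ cubes of side $r$ meet $\overline D$. Take $p>(n+1)/\eta$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $\sum_i\xi_i\le r^{-(n+1)\eta}$ for all small cubes.

By H\"older continuity, once $r$ is small, $X_t\in Q$ with $t\le1$ implies $X_{jr^2}\in B$ for $j=\lfloor t/r^2\rfloor$. So our time set is covered by the intervals $[jr^2,(j+1)r^2]$ counted by the $Z_i$. Those counted by a single $Z_i$ lie in one interval of length $2T$. The content is thus at most
$\sum_i\min\{2T^\gamma,Z_ir^{2\gamma}\}\le2T^\gamma\sum_i\xi_i$. \qed

\noindent{\bf Proof of Theorem \ref{T:uniform}.}
We may assume $\nu(D)<\infty$. Work on the event that Lemma \ref{L:cover} holds for all rational $\nu,\gamma,\eta$ and for all integer time shifts. Suppose $E\subset[j,j+1]$ and $\dim X(E)<\Phi_\nu(\gamma)-(n+1)\eta$. Then $X(E)$ can be covered by dyadic cubes whose sides $r_i$ make $\sum r_i^{\Phi_\nu(\gamma)-(n+1)\eta}$ arbitrarily small. Hence $\HH_\infty^\gamma(E)=0$. By countable stability, every $E\subset\RR_+$ with $\dim E>\gamma$ has $\dim X(E)\ge\Phi_\nu(\gamma)-(n+1)\eta$. Now let $\eta\downarrow0$, $\nu\downarrow\nu(D)$ and $\gamma\uparrow\dim E$. \qed

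\section{Boundary Occupation Time and Capacity Formulas}

It costs nothing to replace $\partial D$ by any nonempty compact set $F\subset\overline D$. Put
$$S(F)=\{t\ge0:X_t\in F\},\qquad R(F)=X(S(F)).$$
By a {\it cover} of $F$ we now mean a finite family of Borel sets $U_i\subset D$ whose union contains $D\cap V$ for some open set $V\supset F$. For $\beta>0$ define
$${\cal S}^\beta(F)=\inf\sum_i\lambda_i^{-\beta}\Capa_{\lambda_i}(U_i),\qquad
{\cal R}^\beta(F)=\inf\sum_i(\diam U_i)^\beta\Capa_1(U_i).$$
The infima are over all covers and, in the first case, over all $\lambda_i\ge1$. Let
$$\sigma(F)=\inf\{\beta>0:{\cal S}^\beta(F)=0\},\qquad\rho(F)=\inf\{\beta>0:{\cal R}^\beta(F)=0\}.$$
These exponents are invariant under similarities. They depend only on the part of $D$ in an arbitrary neighborhood of $F$, as one sees by shrinking the $U_i$ and multiplying test functions by a fixed cutoff.

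\begin{thm}\label{T:formula}
For every bounded domain $D$ and every nonempty compact $F\subset\overline D$, almost surely
$\dim S(F)=\sigma(F)$ and $\dim R(F)=\rho(F)$.
\end{thm}

Capacity criteria for intersections have a long history; see for instance \cite{FS} and \cite{KX}. Our proof combines the classical second moment method with a duality argument, and needs no kernel estimate.

\begin{lemma}\label{L:moment}
Let $f_N\in L^2(D)$, $N\ge1$, be probability densities vanishing outside the $\eps_N$-neighborhood of $F$, where $\eps_N\to0$. Let $\beta>0$, and let $b\ge2$ be an integer.
\begin{description}
\item{(i)} If $I_{b^k}(f_N)\le Cb^{-k\beta}$ for all $0\le k\le N$, then $\dim S(F)\ge\beta$ a.s.
\item{(ii)} If $\sum_QI_1(f_N1_Q)\le Cb^{-k\beta}$ for all $0\le k\le N$, the sum being over the cubes of the lattice $b^{-k}\ZZ^n$, then $\dim R(F)\ge\beta$ a.s.
\end{description}
\end{lemma}

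\pf In case (i) let $\mu_N$ be the measure $f_N(X_t)\,dt$ on $[0,1]$. In case (ii) let it be the image of this measure under $X$. In both cases (\ref{e:second}) gives $\E\sum_Q\mu_N(Q)^2\le Cb^{-k\beta}$ for $k\le N$, where $Q$ runs over the lattice intervals or cubes of side $b^{-k}$. Fix $0<\alpha<\beta$. Then
$$Y_N=\sum_{k=0}^Nb^{k\alpha}\sum_Q\mu_N(Q)^2$$
has bounded mean. The total mass $M_N$ of $\mu_N$ has mean $1/|D|$ and bounded second moment. By the Paley--Zygmund and Markov inequalities, for suitable constants the events $\{M_N\ge c,\ Y_N\le C\}$ have probabilities bounded below. So with positive probability infinitely many of them occur.

On that event a subsequence of $\mu_N$ converges weakly to a nonzero measure $\mu$, carried by $S(F)$ or $R(F)$ respectively. It satisfies $(\mu\otimes\mu)\{|x-y|<b^{-k}\}\le Cb^{-k\alpha}$ for every $k\geq 0$. Thus $\mu$ has finite energy of every order below $\alpha$, and the set carrying it has dimension at least $\alpha$. By ergodicity, the event occurs almost surely for some integer shift of the path. Let $\alpha\uparrow\beta$. \qed

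\noindent{\bf Proof of Theorem \ref{T:formula}.}
{\it Upper bounds.} Let $\{U_i\}$ be a cover, and suppose $X_t\in F$ with $t<1$. Since $X_s\in D$ for almost all $s$ and the cover is finite, some $U_i$ is visited during $[t,t+\eps)$ for every $\eps>0$. Hence $X[0,1)\cap F$ is contained in the union of the closures of those $U_i$ that are visited during $[0,1]$. Likewise, $S(F)\cap[0,1)$ is contained in the union of those intervals $[j/\lambda_i,(j+1)/\lambda_i)$, $0\le j<\lambda_i$, during which $U_i$ is visited. By (\ref{e:hit}), the expected sums of the $\beta$-th powers of the diameters are at most
$$C\sum_i(\diam U_i)^\beta\Capa_1(U_i)\quad\hbox{and}\quad C\sum_i\lambda_i^{-\beta}\Capa_{\lambda_i}(U_i),$$
respectively. The upper bounds follow by stationarity.

{\it Lower bounds.} We treat the two cases together. For $S(F)$ let ${\cal P}_k=\{D\}$, $\lambda_k=2^k$ and $\Theta={\cal S}^\beta(F)$. For $R(F)$ let ${\cal P}_k$ be the partition of $D$ by dyadic cubes of side $2^{-k}$, let $\lambda_k=1$, and let $\Theta={\cal R}^\beta(F)$. Suppose $\Theta>0$, and fix $0<\alpha<\beta$ and $N$.

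Let $H$ be the Hilbert space of families ${\bf u}=(u_{k,A})$ in $W^{1,2}(D)$, indexed by $0\le k\le N$ and $A\in{\cal P}_k$, with
$$\|{\bf u}\|^2=\sum_{k,A}2^{-k\alpha}\EE_{\lambda_k}(u_{k,A}).$$
Define $T:H\to L^2(D)$ by $T{\bf u}=\sum_{k,A}1_Au_{k,A}$. Then
$$\|T^*f\|^2=\sum_{k,A}2^{k\alpha}I_{\lambda_k}(f1_A).$$
Let $V$ be the open $1/N$-neighborhood of $F$. Consider the convex set of all $T^*f$, where $f\in L^2(D)$ is a probability density vanishing off $V$. Let ${\bf h}$ be the element of least norm in its closure. By Lemma \ref{L:moment}, it suffices to bound $\|{\bf h}\|$ independently of $N$.

Assume ${\bf h}\ne0$ and put ${\bf u}={\bf h}/\|{\bf h}\|^2$. Minimality gives $\langle{\bf u},T^*f\rangle\ge1$ for all such $f$. That is, $T{\bf u}\ge1$ a.e. on $D\cap V$. Let $\delta_k=c2^{-k(\beta-\alpha)/2}$, with $c$ so small that $\sum_k\delta_k<1$. The sets $A\cap\{u_{k,A}\ge\delta_k\}$, together with a null set, form a cover of $F$. Testing their capacities with $u_{k,A}/\delta_k$ gives
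$$\Theta\le C\sum_{k,A}2^{-k\beta}\delta_k^{-2}\EE_{\lambda_k}(u_{k,A})\le C\|{\bf u}\|^2=C\|{\bf h}\|^{-2}.$$
So $\|{\bf h}\|^2\le C/\Theta$, as required. \qed

\begin{corollary}\label{C:bounds}
For every nonempty compact $F\subset\overline D$,
$$2+\dim F-\nu(D)\le\rho(F)\le2\sigma(F)\le\max\{0,\,2+\dim F-n\}.$$
\end{corollary}

\pf The middle inequality follows from Theorems \ref{T:uniform} and \ref{T:formula}. For a ball $B$ of radius $r\le1$, a cutoff function shows that $\Capa_{r^{-2}}(B\cap D)\le Cr^{n-2}$. Covering $F$ by finitely many small open balls, we find that ${\cal S}^\beta(F)=0$ when $\beta>0$ and $n-2+2\beta>\dim F$. This is the last inequality.

For the first we use De Giorgi's iteration. Let $\nu(D)<\nu<\infty$, $s>\nu-2$ and $\vartheta=1-2/\nu\in(0,1)$. The Sobolev embedding gives
\begin{equation}\label{e:iso}
|\{v\ge1\}|^\vartheta\le C\EE_1(v),\qquad v\in W^{1,2}(D).
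\end{equation}
For a Borel set $U\subset D$ let
$$U^+=\{x\in\overline D:\ \limsup_{r\to0}r^{-\nu}|U\cap B(x,r)|>0\}\subset\overline U .$$

First we check that $D^+=\overline D$. Applying (\ref{e:iso}) to a cutoff function shows that $a(r)=r^{-\nu}|D\cap B(x,r)|$ satisfies $a(r/2)^\vartheta\le Ca(r)$ for $r\le1$. If $a(r)$ were below a certain constant $c>0$, then $a(2^{-k}r)$ would tend to zero. This is impossible for $x\in D$. So $a(r)\ge c$ for all $x\in D$ and $r\le1$, and by continuity for all $x\in\overline D$.

Next we claim that
\begin{equation}\label{e:content}
\HH^s_\infty(U^+)\le C\Capa_1(U).
\end{equation}
Let $u\ge1$ a.e. on $U$, and let $\mu=1_D(|\nabla u|^2+u^2)\,dx$. Suppose that $\mu(B(x,r))\le\delta r^s$ for all $r\le1$. With $4\eta=s+2-\nu$, put
$$r_k=2^{-k},\quad t_k=1-\tfrac12r_k^\eta,\quad a_k=r_k^{-\nu}\,|\{u>t_k\}\cap B(x,r_k)| .$$
Apply (\ref{e:iso}) to the product of $\min\{1,(u-t_k)^+/(t_{k+1}-t_k)\}$ and a cutoff between $B(x,r_{k+1})$ and $B(x,r_k)$. We obtain
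$$a_{k+1}^\vartheta\le C(a_k+\delta r_k^{2\eta}),\qquad a_0\le4\delta .$$
If $\delta$ is a small enough constant, induction gives $a_k\le4\delta r_k^{2\eta}$, so that $x\notin U^+$. Thus each point of $U^+$ is the center of a ball of radius $r\le1$ and $\mu$-measure greater than $\delta r^s$. The $5r$-covering lemma proves (\ref{e:content}).

If $\{U_i\}$ is a cover of $F$, then $F\subset\bigcup_iU_i^+$, because $D^+=\overline D$ and the cover is finite. Hence
$$\HH_\infty^{s+\beta}(F)\le\sum_i(\diam U_i)^\beta\HH^s_\infty(U_i^+)\le C\sum_i(\diam U_i)^\beta\Capa_1(U_i).$$
So ${\cal R}^\beta(F)>0$ whenever $s+\beta<\dim F$. Let $s\downarrow\nu-2$ and $\nu\downarrow\nu(D)$. \qed

\section{Boundary Trace of RBM}

\begin{thm}\label{T:trace}
In every bounded domain $D\subset\RR^n$, $n\ge2$, almost surely
$$1\le\dim R\le2\dim S\le2+\dim\partial D-n .$$
If $\nu(D)=n$, the last two inequalities are equalities.
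\end{thm}

In particular, $\dim\partial D=n-1$ by itself implies $\dim R=1$ and $\dim S=1/2$.

\medskip

\pf Since $\dim\partial D\ge n-1$, everything except $\dim R\ge1$ follows from Theorem \ref{T:formula} and Corollary \ref{C:bounds}. For this inequality we construct densities to which Lemma \ref{L:moment}(ii) applies.

After a similarity we may assume $[-1,2]^n\subset D$. Fix $s\in(n-2,n-1)$ and an integer $L\ge2$ so large that
$$\delta:=(2n+2)L^{s-n+1}<\frac1{8(n+2)}.$$
Fix also $N\ge1$. No constant below depends on $N$.

A cube of {\it level} $k$ is a closed cube of the lattice $L^{-k}\ZZ^n$. It has $L^n$ children of level $k+1$, arranged in $L^{n-1}$ {\it columns} in each coordinate direction. Cubes of the same level are {\it adjacent} if they share a face, and connectedness of sets of cubes refers to this relation. If $A$ is a set of children of one cube, $\partial A$ consists of the other children of that cube which are adjacent to a member of $A$. Then
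\begin{equation}\label{e:cheeger}
\#A\,(L^n-\#A)\le nL^{n+1}\,\#\partial A .
\end{equation}
To see this, choose two children independently and uniformly, and pass from the first to the second by changing one coordinate at a time. Each of the $n$ legs lies in a uniformly distributed column, so the path meets a given child with probability at most $nL^{1-n}$. A path from $A$ to its complement must meet $\partial A$.

\medskip

{\it Step 1: Weights.} We assign a weight $w(Q)\in[0,1]$ to each cube of level $0,\dots,N$, starting from level $N$. Call $Q$ {\it clear} if $w(Q)<1$ and {\it blocked} if $w(Q)=1$. At level $N$, put $w(Q)=0$ if $3Q\subset D$, and $w(Q)=1$ otherwise.

Let $Q$ have level less than $N$. If its clear children have a connected component $G(Q)$ with more than $L^n/2$ members, put
$$w(Q)=\min\Big\{1,\ L^{-s}\sum_{P\in G(Q)\cup\partial G(Q)}w(P)\Big\}.$$
Otherwise put $w(Q)=1$.

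Suppose $Q$ is clear and of level less than $N$, and write $G=G(Q)$. The members of $\partial G$ are blocked, so $\#\partial G\le L^sw(Q)$. By (\ref{e:cheeger}), at most $2nL\,\#\partial G$ children lie outside $G$. Thus, in a given direction, at most $2n\,\#\partial G$ columns miss $G$. A column that meets both $G$ and its complement meets $\partial G$. Therefore
\begin{equation}\label{e:columns}
\hbox{in each direction, all but at most }(2n+1)L^sw(Q)\hbox{ columns lie in }G(Q).
\end{equation}
Let $\pi(Q)$ be the proportion of the chords of $Q$ parallel to a given axis that meet $\RR^n\setminus D$. We claim that
\begin{equation}\label{e:chords}
\pi(Q)\le\delta w(Q)\quad\hbox{for every clear }Q .
\end{equation}
This is trivial at level $N$. Inductively, (\ref{e:columns}) gives
$$\pi(Q)\le L^{1-n}\Big((2n+1)L^sw(Q)+\sum_{P\in G(Q)}\delta w(P)\Big)\le\delta w(Q).$$

\medskip

{\it Step 2: Enough weight can be reached.} Call $(Q,P)$ a {\it pair} if $Q$ is clear and $P$ is either $Q$ itself or a blocked cube adjacent to $Q$. For a pair of level less than $N$, let $G^*$ be the component containing $G(Q)$ in the set of all clear children of $Q$ and of $P$. Let ${\cal A}$ be the set of children of $P$ that belong to $G^*$ or are adjacent to a member of $G^*$. Each $P'\in{\cal A}$ forms a pair $(Q',P')$ with some $Q'\in G^*$. We claim that
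\begin{equation}\label{e:reach}
\sum_{P'\in{\cal A}}w(P')\ge L^sw(P).
\end{equation}

For $P=Q$ this is the definition of $w$. Let $P$ be blocked, and suppose that the sum is less than $L^s$. Then ${\cal A}$ has fewer than $L^s$ blocked members. Consider the columns that run from $Q$ through $P$. If such a column lies in $G(Q)$ while in $Q$ but is not contained in $G^*$, its first cube outside $G^*$ is a blocked member of ${\cal A}$. By (\ref{e:columns}), all but at most $\delta L^{n-1}$ of these columns therefore lie in $G^*$. So at least $\frac34L^n$ children of $P$ belong to $G^*$.

These children form a union of components of the clear children of $P$. Suppose none of these components has more than $L^n/2$ members. Then some union $A$ of them has $L^n/4\le\#A\le L^n/2$. As $\partial A$ consists of blocked members of ${\cal A}$, (\ref{e:cheeger}) gives $3/16\le nL^{s-n+1}<\delta$, which is false. Hence $G(P)$ exists and is contained in $G^*$. But then $G(P)\cup\partial G(P)\subset{\cal A}$, so $w(P)<1$. This contradiction proves (\ref{e:reach}).

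\medskip

{\it Step 3: The density.} The cube $[0,1]^n$ is clear, and cubes disjoint from $D$ are blocked. So there is a pair $(Q_0,P_0)$ of level $0$ with $w(P_0)=1$. Give $P_0$ mass one. Whenever $P$ has positive mass and a pair $(Q,P)$ of level less than $N$ has been chosen, divide the mass of $P$ among the $P'\in{\cal A}$ in proportion to their weights. For each such $P'$ choose a pair $(Q',P')$ with $Q'\in G^*$. By (\ref{e:reach}) and induction, a cube $P$ of level $k$ receives mass at most $L^{-ks}w(P)$.

A cube $P$ of level $N$ with positive mass is blocked and adjacent to a clear cube. Hence $P\subset D$, while $3P$ meets $\partial D$. Spread the mass uniformly over each such cube. We obtain a probability measure $\mu=f_N\,dx$ on $D$, supported within distance $CL^{-N}$ of $\partial D$, such that
\begin{equation}\label{e:frostman}
\mu(P)\le L^{-ks}\quad\hbox{for every cube }P\hbox{ of level }k\le N .
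\end{equation}

\medskip

{\it Step 4: Comparison of medians.} Let $u\in W^{1,2}(D)\cap C^\infty(D)$; such functions are dense in $W^{1,2}(D)$. Extend $u$ by zero, and let $m(Q)$ be a median of $u$ on $Q$. Let $Q,Q'$ be equal or adjacent clear cubes of side $\ell$, and put
$$g=\ell^{1-n/2}\|\nabla u\|_{L^2(D\cap(Q\cup Q'))}.$$
Choose $x\in Q$ and $y\in Q'$ independently and uniformly. Join them by changing one coordinate at a time, beginning with the direction from $Q$ to $Q'$ if $Q\ne Q'$. The first leg lies on a uniformly distributed axis-parallel chord of $Q\cup Q'$, and each other leg lies on such a chord of $Q'$. By (\ref{e:chords}), the path leaves $D$ with probability at most $(n+1)\delta$. The expected integral of $1_D|\nabla u|$ along it is at most $Cg$. Markov's inequality gives a constant $C_1$ with
\begin{equation}\label{e:median}
{\rm Prob}\big(|u(x)-u(y)|>C_1g\big)\le(n+2)\delta<1/8 .
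\end{equation}
It follows that $|m(Q)-m(Q')|\le C_1g$.

Taking $Q'=Q$ in (\ref{e:median}) also shows that $|u-m(Q)|>C_1g$ on less than a quarter of $Q$. So fewer than half of the children of $Q$ have a median that differs from $m(Q)$ by more than $C_1g$. If $Q$ has level less than $N$, some member of $G(Q)$ therefore has its median within $C_1g$ of $m(Q)$. For a pair $(Q,P)$ of level $k<N$, every member of $G^*$ can be reached from this one in at most $2L^n$ steps through adjacent members of $G^*$. Thus
$$|m(Q')-m(Q)|\le CL^{k(n-2)/2}\|\nabla u\|_{L^2(D\cap3P)}\quad\hbox{for all }Q'\in G^* .$$

At level $0$ we have $|m(Q_0)|\le\sqrt2\|u\|_2$. For a pair $(Q,P)$ of level $N$, the box $Q\cup P$ lies in $D$, and the ordinary Poincar\'e inequality bounds $|u_P-m(Q)|$ by $CL^{N(n-2)/2}\|\nabla u\|_{L^2(Q\cup P)}$. Now let $P_N$ be a cube of level $N$ and positive mass, with ancestors $P_0\supset\dots\supset P_N$. Adding our estimates along the chosen pairs gives
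\begin{equation}\label{e:tele}
|u_{P_N}|\le C\|u\|_2+C\sum_{k=0}^NL^{k(n-2)/2}\|\nabla u\|_{L^2(D\cap3P_k)} .
\end{equation}

\medskip

{\it Step 5: Energy.} Let $Z$ be a cube of level $j\le N$. By (\ref{e:frostman}),
$$\sum_{P\text{ of level }k}\mu(Z\cap P)^2\le\mu(Z)L^{-s\max\{j,k\}}.$$
Multiply (\ref{e:tele}) by $\mu(P_N)$ and sum over $P_N\subset Z$. The cubes $3P$ of a given level have bounded overlap, so the Cauchy--Schwarz inequality yields
\begin{align*}
\Big|\int_Zf_Nu\Big|&\le C\EE_1(u)^{1/2}\mu(Z)^{1/2}\sum_{k=0}^NL^{k(n-2)/2}L^{-s\max\{j,k\}/2}\\
&\le C(j+1)\,\EE_1(u)^{1/2}\mu(Z)^{1/2}L^{-j(s+2-n)/2}.
\end{align*}
Here we used $s>n-2$. Hence $\sum_ZI_1(f_N1_Z)\le C(j+1)^2L^{-j(s+2-n)}$. Lemma \ref{L:moment}(ii) gives $\dim R\ge s+2-n$ almost surely. Let $s\uparrow n-1$. \qed

\section{Examples}

We begin with a simple domain in which doubling fails.

\begin{example}\label{E:comb}{\rm
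Let
$$D=(0,1)^2\setminus\bigcup_{k\ge2}\big(2^{-k}\ZZ\times(0,1/k]\big),\qquad F=[0,1]\times\{0\}.$$
This domain is simply connected and has full area in the square. Its boundary has $\sigma$-finite length. Almost every vertical chord of the square lies in $D$, and on such a chord
$\sup_yu^2\le C\lambda^{-1/2}\int_0^1(u_y^2+\lambda u^2)\,dy$.
So $f_N=N1_{\{y<1/N\}}$ has $I_\lambda(f_N)\le C\lambda^{-1/2}$. Lemma \ref{L:moment} and Corollary \ref{C:bounds} give $\sigma(F)=1/2$.

Now cover $F$ using the $2^k$ squares of side $2^{-k}$ along the bottom edge. Each lies in a channel between two slits of length at least $1/k$. The function equal to $\min\{1,2(1-ky)^+\}$ in that channel and to zero elsewhere shows that the square has $\Capa_1\le Ck2^{-k}$. Thus ${\cal R}^\beta(F)\le Ck2^{-k\beta}\to0$ for every $\beta>0$. Almost surely, $E=S(F)$ has $\dim E=1/2$ and $\dim X(E)=0$.}
\end{example}

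\begin{thm}\label{T:sharp}
Let $n\ge2$.
\begin{description}
\item{(i)} For each $\nu\in[n,\infty]$ and $\gamma\in(0,1)$ there are a bounded domain $\Omega\subset\RR^n$ with $\nu(\Omega)=\nu$ and a compact set $K\subset\partial\Omega$ with $\dim K=n-2+2\gamma$ such that, almost surely, $E=S(K)$ satisfies
$$\dim E=\gamma,\qquad\dim X(E)=\Phi_\nu(\gamma).$$
\item{(ii)} If $1\le\rho_0\le2\sigma_0\le2+d-n\le2$, there is a bounded domain $D\subset\RR^n$ with $\dim\partial D=d$ in which $\dim S=\sigma_0$ and $\dim R=\rho_0$ almost surely.
\item{(iii)} There is a bounded domain in $\RR^n$ in which, almost surely, some Borel set $E\subset S$ has $\dim E=1$ and $\dim X(E)=0$.
\end{description}
\end{thm}

The domains consist of nested rooms joined by narrow passages. Rooms and passages are a classical device, used in \cite{BCM} to trap RBM and in \cite[Example 5.7]{BCR} to make part of the boundary unreachable. We tune the passages so that they lower the dimension of the trace without changing that of the occupation time.

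\medskip

\pf {\it Construction.} Put $v_k=2^{-nk}$, and define $\theta_k$ by $\theta_k^{2-2\gamma}=v_k$. Thus $\theta_k$ is geometric, with ratio less than $1/2$. Let $\nu_k=\nu$ if $\nu<\infty$, and $\nu_k=n+k$ otherwise.

Start with a closed cube $Q_0$ of side $r_0=1$. Divide each cube of level $k$ into $m_k^n$ equal cells. Its children are the closed cubes concentric with the cells and of half their side. They have side $r_{k+1}=r_k/(2m_k)$, and the cubes of level $k$ have total volume $v_k$. We choose $m_k$, along with a number $c_k\in(0,1]$, as follows.
\begin{itemize}
\item If $r_k/2\le\theta_{k+1}$, put $m_k=c_k=1$.
\item Otherwise call $k$ {\it special}. Let $m_k$ be the least positive integer for which $r_{k+1}\le\theta_{k+1}^{\nu_k/n}$, and put $c_k=(r_{k+1}/\theta_{k+1})^2$.
\end{itemize}
For all $k$ we have $r_k\le\theta_k$ and $c_k^{-1/2}r_{k+1}\le\theta_{k+1}$. There are infinitely many special levels, and at each of them
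\begin{equation}\label{e:special}
2\theta_{k+1}<r_k\le\theta_k,\qquad\tfrac12\theta_{k+1}^{\nu_k/n}\le r_{k+1}\le\theta_{k+1}^{\nu_k/n}.
\end{equation}
Let $K$ be the set of points that lie in a cube of every level.

For a cube $Q$ of the construction, use coordinates in which $Q=[-1,1]^n$, and set
$$\widehat Q=\{|x|_\infty<\tfrac54\},\quad A(Q)=\widehat Q\setminus Q,\quad O(Q)=\{\tfrac74<|x|_\infty<2\}.$$
If $Q$ has level $k+1$, its {\it passage} is $T(Q)=(1,2)\times(-\eps,\eps)^{n-1}$, where $\eps^{n-1}=c_k$. Its {\it wall} is $\{\frac54\le|x|_\infty\le\frac74\}\setminus T(Q)$. Let $\Omega$ be $\widehat Q_0$ with $K$ and all walls removed. The walls accumulate only on $K$, and each passage joins $A(Q)$ to $O(Q)$. So $\Omega$ is a domain. Its boundary consists of $K$ and a subset of countably many hyperplanes.

\medskip

{\it The basic estimate.} Let $u\in W^{1,2}(\Omega)$. Let $g_k$ be the function on $\Omega$ that equals $u_{A(Q)}$ on $\Omega\cap\widehat Q$ for each cube $Q$ of level $k$, and equals $u$ elsewhere. Then $g_0$ is constant and $g_k\to u$ pointwise. If $2\le q<\infty$ and $\kappa:=1-n(\frac12-\frac1q)>0$, we claim that
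\begin{equation}\label{e:basic}
\|g_{k+1}-g_k\|_q\le C\big(r_k^\kappa+c_k^{-1/2}r_{k+1}^\kappa\big)\|\nabla u\|_2 .
\end{equation}

Fix $Q$ of level $k$. For each child $Q'$, extend $u$ from the Lipschitz domain $O(Q')$ to the cell $2Q'$, increasing the $L^2$ norm of the gradient by at most a fixed factor. This is the usual way of filling the holes of a perforated domain. It produces $\bar u\in W^{1,2}(\widehat Q)$, equal to $u$ outside the cubes $\frac74Q'$. The Sobolev--Poincar\'e inequality in a cube gives
\begin{align*}
\|\bar u-u_{A(Q)}\|_{L^q(\widehat Q)}&\le Cr_k^\kappa\|\nabla u\|_{L^2(\Omega\cap\widehat Q)},\\
\|\bar u-u_{O(Q')}\|_{L^q(2Q')}&\le Cr_{k+1}^\kappa\|\nabla u\|_{L^2(O(Q'))}.
\end{align*}
Now work in the coordinates of $Q'$, and write $A,O,T$ for its two shells and its passage. Stretching $T$ to a cube shows that
$$\|u-u_T\|_{L^p(T)}\le Cc_k^{1/p-1/2}\|\nabla u\|_{L^2(T)},\qquad p=2,q .$$
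The sets $T\cap A$ and $T\cap O$ have volume comparable to $c_k$. The Poincar\'e inequalities in $A$, $O$ and $T$ therefore give
$$|u_T-u_A|+|u_T-u_O|\le Cc_k^{-1/2}\|\nabla u\|_{L^2(A\cup T\cup O)} .$$
Within the cell, $g_{k+1}-\bar u$ vanishes almost everywhere outside $T\cup\widehat{Q'}$. Returning to the original scale, we conclude that
$$\|g_{k+1}-\bar u\|_{L^q(\Omega\cap2Q')}\le Cc_k^{-1/2}r_{k+1}^\kappa\|\nabla u\|_{L^2(\Omega\cap2Q')} .$$
Sum the $q$-th powers over $Q'$ and then over $Q$. Since $q\ge2$, this proves (\ref{e:basic}).

\medskip

{\it Sobolev dimension.} Let $\nu<\nu'<\infty$ and $q=2\nu'/(\nu'-2)$, so that $\kappa=1-n/\nu'$. At a special level, (\ref{e:special}) gives
$$c_k^{-1/2}r_{k+1}^\kappa=\theta_{k+1}r_{k+1}^{-n/\nu'}\le2\theta_{k+1}^{1-\nu/\nu'}.$$
So the right side of (\ref{e:basic}) is summable in $k$, and $u\in L^q(\Omega)$. Hence $\nu(\Omega)\le\nu$.

\medskip

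{\it Occupation time.} Let $f_k$ be the uniform probability density on the union of the shells $A(Q)$ of level $k$. Then $\|f_k\|_2\le Cv_k^{-1/2}=C\theta_k^{\gamma-1}$. Moreover $\int f_ku=\int f_kg_k=\int f_{k+1}g_k$. By (\ref{e:basic}) with $q=2$,
$$\Big|\int f_{k+1}u-\int f_ku\Big|=\Big|\int f_{k+1}(g_{k+1}-g_k)\Big|\le C\theta_k^\gamma\|\nabla u\|_2 .$$
For $k\le N$ it follows that
$|\int f_Nu|\le C\theta_k^\gamma(\|\nabla u\|_2+\theta_k^{-1}\|u\|_2)$.
Given $1\le\lambda\le2^N$, take the largest $k$ with $\theta_k^{-2}\le\lambda$. Then $k\le N$, and we obtain $I_\lambda(f_N)\le C\lambda^{-\gamma}$. Lemma \ref{L:moment}(i) gives $\sigma(K)\ge\gamma$.

At a special level $k$, the set $K$ is covered by $v_kr_k^{-n}\le Cr_k^{-(n-2+2\gamma)}$ cubes of side $r_k$. Thus $\dim K\le n-2+2\gamma$. Corollary \ref{C:bounds} now forces $\sigma(K)=\gamma$ and $\dim K=n-2+2\gamma$.

\medskip

{\it Trace.} Let $Q$ have level $k+1$. Use the test function that equals one on $\widehat Q$, decreases linearly to zero in the passage through the wall, and vanishes outside. It shows that
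\begin{equation}\label{e:room}
\Capa_1(\Omega\cap\widehat Q)\le C(c_kr_{k+1}^{n-2}+r_{k+1}^n).
\end{equation}
For special $k$, the sum of these capacities over level $k+1$ is at most $Cv_{k+1}\theta_{k+1}^{-2}=C\theta_{k+1}^{-2\gamma}$.

Let $j$ be the next special level after $k$. Each cube of level $k+1$ contains exactly one cube of level $j$, so $v_jr_j^{-n}=v_{k+1}r_{k+1}^{-n}$. By (\ref{e:special}), $\theta_j^{n-2+2\gamma}$ and $\theta_{k+1}^{\nu_k-2+2\gamma}$ are comparable, uniformly in $k$. Cover $K$ by the sets $\Omega\cap\widehat Q$ of level $j$. We get
$${\cal R}^\beta(K)\le C\theta_j^\beta\,\theta_{k+1}^{-2\gamma}\le C\theta_j^{\,\beta-\Phi_{\nu_k}(\gamma)} .$$
Letting $k\to\infty$ shows that $\rho(K)\le\Phi_\nu(\gamma)$. On the other hand, Theorems \ref{T:uniform} and \ref{T:formula} give $\rho(K)\ge\Phi_{\nu(\Omega)}(\gamma)$. Since $\nu(\Omega)\le\nu$ and $\Phi_\nu(\gamma)$ is strictly decreasing in $\nu$, we have $\rho(K)=\Phi_\nu(\gamma)$ and $\nu(\Omega)=\nu$. This proves (i).

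\medskip

{\it Proof of (ii) and (iii).} Call the union of $K$ and the walls a {\it block} of type $(\nu,\gamma)$. We also need {\it sealed} blocks, built from the same cubes but with $c_k=r_{k+1}^2$ for all $k$. For these, the capacities in (\ref{e:room}) sum to at most $Cv_{k+1}\to0$. So a sealed block has $\sigma(K)=\rho(K)=0$, while $\dim K$ can be any number in $(n-2,n)$.

Given a sequence of blocks, place scaled copies of them inside pairwise disjoint closed cubes in $(0,1)^n$ that shrink to an interior point. Remove the copies and that point from $(0,1)^n$, and call the resulting domain $D$. The exponents of the Cantor sets $K_j$ of the blocks are unchanged, because they are local. The rest of $\partial D$ lies in countably many hyperplanes. By Corollary \ref{C:bounds}, it contributes at most $1/2$ to $\dim S$ and at most $1$ to $\dim R$. Together with the lower bounds in Theorem \ref{T:trace}, this gives, almost surely,
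$$\dim S=\max\{\tfrac12,\sup_j\sigma(K_j)\},\qquad\dim R=\max\{1,\sup_j\rho(K_j)\}.$$
Also $\dim\partial D=\max\{n-1,\sup_j\dim K_j\}$.

For (ii), choose $\gamma_j\in(0,\sigma_0)$ increasing to $\sigma_0$. Since $0<\rho_0/\sigma_0\le2$, there are $\nu^{(j)}\in[n,\infty)$ with $\Phi_{\nu^{(j)}}(\gamma_j)=\gamma_j\rho_0/\sigma_0$. Use the blocks of types $(\nu^{(j)},\gamma_j)$, whose Cantor sets have dimension less than $d$, together with sealed blocks whose Cantor sets have dimensions increasing to $d$.

For (iii), use blocks of types $(\infty,\gamma_j)$ with $\gamma_j\uparrow1$, and take $E=\bigcup_jS(K_j)$. \qed

\begin{remark}{\rm
If $\nu>n$ and $\gamma>1/2$, the domain $\Omega$ constructed in (i) has $\dim\partial\Omega=n-2+2\gamma$ and $\dim R=\max\{1,\Phi_\nu(\gamma)\}<2\gamma$. So (\ref{e:double}) and (\ref{e:trace}) both fail in domains whose Sobolev dimension is arbitrarily close to $n$.}
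\end{remark}

\end{document}
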